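\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}^{n+p}(c)}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[A short proof of a sharp Reilly-type inequality]{A short proof of the sharp Reilly-type inequality for submanifolds in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a symmetric, positive definite, divergence-free tensor on a closed submanifold of a space form, with $(\tr T)I-2T\geq0$. Chen and Wang found a sharp upper bound for the second eigenvalue of $L_T=-\dive(T\nabla\,\cdot\,)$ and characterized the case of equality. We give a short, self-contained proof of their theorem by placing the space form in the light cone of Lorentz space. The inequality follows from one integration by parts and the fact that a vector orthogonal to a null vector is not timelike. The equality case is read off from one linear equation for the position vector. No curvature tensor is used, and the three space forms are treated together.
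\end{abstract}

\maketitle

\section{Introduction}
Let $\R$ stand for the unit sphere, the Euclidean space or the hyperbolic space of dimension $n+p$, according as $c=1,0$ or $-1$. Throughout, $M$ is a closed connected manifold of dimension $n\geq2$ immersed in $\R$, and $V(M)$ is its volume. The second eigenvalue $\la_2^\Delta$ of $-\Delta$, which is the first nonzero one, is controlled by the mean curvature vector $\mathbf H$.

\medskip
\noindent\textbf{Theorem A.} (Reilly \cite{Rei77}, El Soufi and Ilias \cite{ESI92}) One has
\[
\la_2^{\Delta}\leq\frac{n}{V(M)}\int_M\big(c+|\mathbf H|^2\big)\,dv_M .
\]

El Soufi and Ilias \cite{ESI00} went on to allow a potential. On hypersurfaces, Grosjean \cite{Gro00} found a version for the operators $L_r$ built from the Newton transformations, and Li and Wang \cite{LW12} found one for a Jacobi operator associated with $L_1$.

H.~Chen and X.~Wang \cite{CW18} then treated a general class of operators in any codimension. For a symmetric, positive definite, divergence-free $(1,1)$-tensor $T$ on $M$, put
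\[
L_Tf=-\dive(T\nabla f)=-\sum_{i,j}T_{ij}f_{ij},\qquad H_T=\sum_{i}A(Te_i,e_i),\qquad T'=(\tr T)I-2T,
\]
where $A$ is the second fundamental form and $\{e_i\}$ is an orthonormal tangent frame. One says that $M$ is \emph{$T$-minimal} in an ambient manifold if the field $H_T$, formed in that manifold, vanishes. The main theorem of \cite{CW18}, stated below as Theorem \ref{thm1}, extends Theorem A to $L_T$ and describes the case of equality.

Its proof starts from a balanced conformal map to the sphere, whose existence is quoted. To estimate the conformal factor, Chen and Wang compute how the second fundamental form and the Ricci tensor change, compare the Gauss equations of the two immersions, and contract the result both with the metric and with $T$. The equality case is the longest part. It is settled separately for $c=1,0,-1$, using explicit M\"obius maps and, for $c\leq0$, stereographic projections and a repeated reduction of the codimension.

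Later, Niu and Xu \cite{NX21} gave an argument for Theorem A in negative curvature that needs no conformal maps; see \cite{CGa26} for a recent refinement. Chen and Gui adapted it to $L_T$. Their result holds in Cartan--Hadamard manifolds with a negative upper curvature bound, and in hyperbolic space it gives the following.

\medskip
\noindent\textbf{Theorem B.} (Chen and Gui \cite{CGu22}) If $c=-1$ and $T'\geq0$, then
\[
\la_2^{L_T}\leq\frac{\sup_M\tr T}{\int_M\tr T\,dv_M}\int_M\Big(-\tr T+\frac{|H_T|^2}{\tr T}\Big)\,dv_M .
\]

This is weaker than the bound of \cite{CW18} unless $\tr T$ is constant. We know of no proof of the full theorem other than the original one, which suggests the following question.

\medskip
\noindent\textbf{Problem.} Is there a direct proof of the Chen--Wang theorem, equality case included, that covers the three space forms at once?

\medskip
This paper provides such a proof.

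\begin{thm}[{Chen and Wang \cite[Theorem 1.1]{CW18}}]\label{thm1}
Let $M$ be a closed connected submanifold of $\R$ of dimension $n\geq 2$, and let $T$ be a symmetric, positive definite, divergence-free $(1,1)$-tensor on $M$ with $T'\geq0$. Then
\begin{equation}\label{main}
\la_2^{L_T}\leq\frac1{V(M)}\int_M\Big(c\tr T+\frac{|H_T|^2}{\tr T}\Big)\,dv_M .
\end{equation}
The next two conditions together imply equality in \eqref{main}:
\begin{enumerate}
\item $\tr T$ is constant;
\item $M$ is $T$-minimal in a geodesic sphere of $\R$ of radius $r_c$, where
\[
r_0=\big(\tr T/\la_2^{L_T}\big)^{1/2},\qquad r_1=\arcsin r_0,\qquad r_{-1}=\arsinh r_0 .
\]
\end{enumerate}
Conversely, if $T'$ is positive definite and $H_T\not\equiv0$, then equality in \eqref{main} implies $(1)$ and $(2)$.
\end{thm}

\begin{rem}
In \cite{CW18} it is also assumed that $M$ is orientable and $n>2$. We use neither assumption. The extension to Schr\"odinger-type operators given there follows from the same argument; see Theorem \ref{thm2}.
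\end{rem}

Section 2 recalls the light cone model of $\R$ and applies $L_T$ to the position vector. Section 3 proves, in turn, the inequality, the sufficient condition, the necessary condition and the version with a potential.

Our contribution lies in two places. First, the curvature computation of \cite{CW18} is replaced by the expansion of a single Lorentzian square (Proposition \ref{key}). Second, the three case studies of equality are replaced by a few lines of linear algebra (Lemma \ref{rigid}), in the spirit of Takahashi's theorem \cite{Tak66}.

The other ingredients are known. The test functions are those of Hersch \cite{Her70} and Li and Yau \cite{LY82}, as in \cite{ESI92,ESI00,CW18}, written in other coordinates. We balance them by minimizing a logarithmic energy, an idea of Douady and Earle \cite{DE86} (see also Laugesen \cite{Lau20}), and we include the proof. The light cone model is classical \cite{HJ03}. Palomo and Romero \cite{PR12,PR18} have studied Reilly's inequality for the Laplacian in Lorentz space, and in \cite{PR18} they obtain test functions by projecting orthogonally along a timelike vector. Our proof assumes only the Gauss formula, the principal curvatures of geodesic spheres and the Rayleigh principle.

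\section{Preliminaries and notations}
We write $N=n+p$ and $t=\tr T>0$. All integrals are taken with respect to $dv_M$.

\subsection{The light cone model}
Let $\mathbb R^{N+2}_1$ carry the product $\ip zw=-z^0w^0+z^1w^1+\dots+z^{N+1}w^{N+1}$, and set
\[
\mathcal C=\{z:\ip zz=0,\ z^0>0\},\qquad \mathcal H=\{a:\ip aa=-1,\ a^0>0\}.
\]
For $a\in\mathcal H$, the hyperplane $a^\perp=T_a\mathcal H$ is Euclidean, and $\ip za<0$ for all $z\in\mathcal C$. We shall use the following fact:
\begin{equation}\label{null}
z\in\mathcal C,\quad \ip wz=0\qquad\Longrightarrow\qquad\ip ww\geq0 .
\end{equation}
Indeed, adding a multiple of $z$ to $w$ does not change $\ip ww$, and a suitable multiple makes $w^0=0$.

The maps in the table identify $\mathbb R^N(c)$ isometrically with the section
\[
Q=\{z\in\mathcal C:\ip zP=-1\},\qquad\text{where }\ip PP=-c .
\]
In the last column, $d$ is the distance in $Q$ between two points $z,z'\in Q$.
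\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
c&\text{point}&\text{image in }Q&P&-\ip z{z'}\\ \hline
1&y\in\mathbb S^N\subset\mathbb R^{N+1}&(1,y)&(1,0,\dots,0)&1-\cos d\\
0&y\in\mathbb R^N&\big(\frac{1+|y|^2}2,\,y,\,\frac{1-|y|^2}2\big)&(1,0,\dots,0,-1)&d^2/2\\
-1&y\in\mathbb H^N\subset\mathbb R^{N+1}_1&(y,1)&(0,\dots,0,-1)&\cosh d-1
\end{array}
\]

\subsection{Basic formulas for the position vector}
The normal space of $Q$ at $z$ is $\Span\{z,P\}$. Differentiating $\ip zz=0$ and $\ip zP=-1$ twice shows that the second fundamental form $B$ of $Q$ satisfies $\ip{B(v,w)}z=-\ip vw$ and $\ip{B(v,w)}P=0$. Hence $B(v,w)=\ip vw(P-cz)$.

Let $X:M\to Q\subset\mathbb R^{N+2}_1$ be the given immersion, and identify tangent vectors of $M$ with their images under $dX$. The Gauss formula gives $X_{ij}=A(e_i,e_j)+\delta_{ij}(P-cX)$, so
\begin{equation}\label{LX}
L_TX=t(cX-P)-H_T .
\end{equation}
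Thus $X$ and $L_TX$ are both normal to $M$. Since $H_T$ is tangent to $Q$, it is orthogonal to $X$ and $P$, and therefore
\begin{equation}\label{prod}
\ip{L_TX}X=t,\qquad\ip{L_TX}P=0,\qquad\ip{L_TX}{L_TX}=ct^2+|H_T|^2 .
\end{equation}

\section{Proof of Theorem \ref{thm1}}
Put $\la=\la_2^{L_T}>0$. The Rayleigh principle says that $\la\int_Mf^2\leq\int_MT(\nabla f,\nabla f)$ for every smooth $f$ with $\int_Mf=0$, with equality exactly when $L_Tf=\la f$.

\subsection{The inequality in \eqref{main}}
For $a\in\mathcal H$, define
\[
u=u_a=-\ip Xa>0,\qquad \Phi=\Phi_a=\frac Xu-a .
\]
From $\ip XX=\ip X{dX}=0$ we get
\begin{equation}\label{Phi}
\ip\Phi a=0,\qquad\ip\Phi\Phi=1,\qquad\ip{d\Phi(e_i)}{d\Phi(e_j)}=u^{-2}\delta_{ij}.
\end{equation}
So $\Phi$ immerses $M$ in the unit sphere of the Euclidean space $a^\perp$. The weight in the next lemma will be $\psi=1$, except in Section 3.4.

\begin{lem}[cf. \cite{Her70,LY82,DE86}]\label{bal}
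For each positive continuous function $\psi$ on $M$ there is $a\in\mathcal H$ with $\int_M\psi\,\Phi_a=0$.
\end{lem}

\begin{proof}
Let $F(a)=\int_M\psi\log(u_a/X^0)$. Its derivative in a direction $v\in a^\perp$ is $-\int_M\psi\ip{\Phi_a}v$. Since $\Phi_a$ takes values in $a^\perp$, it suffices to show that $F$ has a minimum on $\mathcal H$.

Write $X=X^0(1,\xi)$. By \eqref{Phi} for $a=(1,0,\dots,0)$, the map $\xi:M\to\mathbb S^N$ is an immersion, so its fibres are finite. For $a=(\cosh s,\,\omega\sinh s)$ with $s\geq0$ and $\omega\in\mathbb S^N$,
\[
u_a/X^0=\cosh s-(\xi\cdot\omega)\sinh s\in[e^{-s},e^s].
\]
Suppose that a minimizing sequence $a_k$ is unbounded. Along a subsequence, $s_k\to\infty$ and $\omega_k\to\omega$. The functions $s_k^{-1}\log(u_{a_k}/X^0)$ take values in $[-1,1]$ and tend to $1$ outside the finite set $\xi^{-1}(\omega)$. By dominated convergence $F(a_k)/s_k\to\int_M\psi>0$. Hence $F(a_k)\to+\infty$, a contradiction. So minimizing sequences are bounded, and the minimum is attained.
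\end{proof}

\begin{prop}\label{key}
For every $a\in\mathcal H$, the function $u=u_a$ satisfies
\begin{equation}\label{keyeq}
\int_M\frac{t+T'(\nabla u,\nabla u)}{u^2}\leq\int_M\Big(ct+\frac{|H_T|^2}t\Big).
\end{equation}
\end{prop}

\begin{proof}
The part of $a$ tangent to $M$ is $-\nabla u$. Its normal part $b=a+\nabla u$ therefore satisfies
\[
\ip bX=-u,\qquad\ip b{L_TX}=\ip a{L_TX}=-L_Tu,\qquad\ip bb=-1-|\nabla u|^2 .
\]
By \eqref{prod}, the vector $Z=t^{-1}L_TX+u^{-1}b$ is orthogonal to the null vector $X$. So \eqref{null} gives
\[
0\leq t\ip ZZ=ct+\frac{|H_T|^2}t-\frac{2L_Tu}u-\frac{t(1+|\nabla u|^2)}{u^2}.
\]
Now integrate, and use $\int_Mu^{-1}L_Tu=-\int_Mu^{-2}\,T(\nabla u,\nabla u)$.
\end{proof}

\noindent\textbf{Proof of the inequality.}
By Lemma \ref{bal}, choose $a$ with $\int_M\Phi=0$. Apply the Rayleigh principle to the components of $\Phi$ in an orthonormal basis of $a^\perp$, and add the results. By \eqref{Phi}, $T'\geq0$ and \eqref{keyeq},
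\begin{equation}\label{chain}
\la V(M)\leq\int_M\frac t{u^2}\leq\int_M\frac{t+T'(\nabla u,\nabla u)}{u^2}\leq\int_M\Big(ct+\frac{|H_T|^2}t\Big).
\end{equation}
This is \eqref{main}.\qed

\begin{rem}
With $e^\rho=1/u$, the estimate \eqref{keyeq} is the one that results from the curvature identity in \cite[Section 3.1]{CW18}. If $c=-1$ and $a=(y,0)$ with $y\in\mathbb H^N$, then $u$ is the hyperbolic cosine of the distance from $y$. In that case $T\nabla u/u$ is the field whose divergence is integrated in \cite{NX21,CGu22}.
\end{rem}

\subsection{Sufficient condition for the equality in \eqref{main}}
Let $s_c(r)$ denote $\sin r$, $r$ or $\sinh r$ for $c=1,0$ or $-1$. A geodesic sphere $\Sigma$ of radius $r$, with inner unit normal $\nu$, is umbilical with principal curvature $k=s_c'(r)/s_c(r)$, and $c+k^2=s_c(r)^{-2}$. If $M$ lies in $\Sigma$, then $H_T=H_T^\Sigma+kt\nu$, where $H_T^\Sigma$ is formed in $\Sigma$ and is tangent to $\Sigma$. So $M$ is $T$-minimal in $\Sigma$ exactly when $H_T$ is normal to $\Sigma$, and in that case
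\begin{equation}\label{sphere}
ct+\frac{|H_T|^2}t=(c+k^2)\,t=\frac t{s_c(r)^2}.
\end{equation}
Under conditions (1) and (2) we have $s_c(r)^2=t/\la$. The integrand in \eqref{main} is then the constant $\la$, and equality holds.\qed

\subsection{Necessary condition for the equality in \eqref{main}}

\begin{lem}\label{rigid}
Let $H_T\not\equiv0$. Suppose that, for some $a\in\mathcal H$, the function $u=u_a$ is constant and
\begin{equation}\label{tak}
L_TX=\mu\,(X-ua)
\end{equation}
for a function $\mu$ on $M$. Then $t=\mu u^2$, and $M$ is $T$-minimal in a geodesic sphere of $Q$.
\end{lem}

\begin{proof}
Take the product of \eqref{tak} with $X$ and with $P$, and use \eqref{prod}. The first gives $t=\mu u^2$, so $\mu>0$. The second then gives $\ip aP=-1/u<0$. Comparing \eqref{tak} with \eqref{LX}, we also see that
\begin{equation}\label{span}
H_T\in\Span\{X,P,a\}.
\end{equation}
If $a$ were a multiple of $P$, then $H_T$ would be normal as well as tangent to $Q$, and so would vanish identically. Thus $\Span\{a,P\}$ is a plane.

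Let $e$ be a unit vector of this plane orthogonal to $a$. The vectors $a\pm e$ lie in $\mathcal C$, and at least one of them has negative product with $P$. A positive multiple of that vector is a point $o\in Q$. Since $\ip oo=0\neq\ip oP$, the vectors $o$ and $P$ form a basis of the plane, so $a=\alpha o+\beta P$ with $\alpha\neq0$.

It follows that $\ip Xo$ is constant. By the last column of the table, $M$ is at constant distance from $o$. As $X$ is not constant, $M$ lies in a geodesic sphere $\Sigma$ centred at $o$. The functions $\ip zz$, $\ip zP$ and $\ip za$ are constant on $\Sigma$, so $X$, $P$ and $a$ are normal to $\Sigma$ along $M$. By \eqref{span}, so is $H_T$. Hence $M$ is $T$-minimal in $\Sigma$.
\end{proof}

\noindent\textbf{Proof of the necessary condition.}
Let $T'$ be positive definite, let $H_T\not\equiv0$, and suppose that equality holds in \eqref{main}. Then equality holds throughout \eqref{chain}. Equality in the second step makes $u$ constant. Equality in the first step gives $L_T\Phi=\la\Phi$, which is \eqref{tak} with $\mu=\la$. By Lemma \ref{rigid}, $t=\la u^2$ is constant and $M$ is $T$-minimal in a geodesic sphere, of radius $r$ say. When $c=1$ we may take $r\leq\pi/2$, by passing to the antipodal centre if necessary. Finally, \eqref{sphere} and equality in \eqref{main} give $s_c(r)^2=t/\la$, that is, $r=r_c$. Theorem \ref{thm1} is proved.\qed

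\subsection{Schr\"odinger-type operators}
The same steps give the version of the theorem with a potential.

\begin{thm}[{\cite[Section 3.4]{CW18}}]\label{thm2}
Let $M$ and $T$ be as in Theorem \ref{thm1}, let $q\in C^\infty(M)$, and let $\Lambda$ be the second eigenvalue of $L_T+q$. Then
\[
\Lambda\leq\frac1{V(M)}\int_M\Big(c\tr T+\frac{|H_T|^2}{\tr T}+q\Big).
\]
Equality holds if $M$ is $T$-minimal in a geodesic sphere of constant curvature $c'$ and $c'\tr T+q\equiv\Lambda$. The converse is true when $T'$ is positive definite and $H_T\not\equiv0$.
\end{thm}

\begin{proof}
In Lemma \ref{bal}, take $\psi$ to be a positive first eigenfunction of $L_T+q$. The Rayleigh principle for this operator gives \eqref{chain} with $\int_M(\Lambda-q)$ in place of $\la V(M)$, which proves the inequality. Sufficiency follows from \eqref{sphere}, because $c'=s_c(r)^{-2}$.

For the converse, equality in the chain makes $u$ constant and gives \eqref{tak} with $\mu=\Lambda-q$. By Lemma \ref{rigid}, $M$ is $T$-minimal in a geodesic sphere and $t/u^2+q=\Lambda$. By \eqref{sphere}, equality in the chain also gives $\int_Mt/u^2=c'\int_Mt$. Hence $u^{-2}=c'$.
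\end{proof}

\end{document}
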